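# One induction proves both convergence theorems for generalized mirror descent in congestion games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Lu proved that actual play converges in a congestion game when each player runs mirror descent with her own regularizer and learning rate. Their main result has two forms, one for exact gradients (bulletin-board feedback) and one for approximate gradients (bandit feedback). These have separate proofs, because the usual argument needs the potential to decrease at every step, and this fails with approximate gradients. We prove both by one short induction that uses no monotonicity, averaged iterates or auxiliary sequence. It also improves the bandit theorem: the dependence on the gradient error $\epsilon$ drops from order $\sqrt\epsilon$ to order $\epsilon\log(1/\epsilon)$.

## 1. The theorems and earlier work

Let $\mathcal K=\mathcal K_1\times\dots\times\mathcal K_n$ be a product of convex sets. Let $\Phi:\mathcal K\to\mathbb R$ be convex and differentiable, with minimizer $q$. Player $i$ has a learning rate $\eta_i\in[\eta,1/\lambda]$, where $\eta,\lambda>0$. She also has a convex regularizer $R_i$, with Bregman divergence
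$$B_i(u,v)=R_i(u)-R_i(v)-\langle\nabla R_i(v),u-v\rangle .$$
She plays in a convex set $\bar{\mathcal K}_i\subseteq\mathcal K_i$, receives a vector $g_i^t$, and updates by
$$x_i^{t+1}\in\arg\min_{u\in\bar{\mathcal K}_i}\ \bigl\{\eta_i\langle g_i^t,u\rangle+B_i(u,x_i^t)\bigr\}.\tag{1}$$
Write $\bar{\mathcal K}=\prod_i\bar{\mathcal K}_i$.

In a congestion game, $\mathcal K_i$ is the simplex of path flows of total mass $1/n$, and
$$\Phi(x)=\sum_e\int_0^{\ell_e(x)}c_e(y)\,dy .$$
The loads $\ell_e$ are linear, and the costs $c_e$ are continuous, nonnegative and nondecreasing. So $\Phi$ is convex and nonnegative, and $\partial\Phi/\partial x_{i,s}=\sum_{e\in s}c_e(\ell_e(x))$ is the cost of path $s$. The two statements below therefore include the main results of Chen and Lu [CL, Theorems 4 and 17]. We give them in the general form of [CL, Theorems 7 and 19].

**Theorem A (bulletin board).** *Let $\bar{\mathcal K}=\mathcal K$ and $g^t=\nabla\Phi(x^t)$. Suppose that $B_i(q_i,x_i^0)\le\gamma$ for all $i$, and that on $\mathcal K$*
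$$\Phi(z)\le\Phi(x)+\langle\nabla\Phi(x),z-x\rangle+\lambda\sum_iB_i(z_i,x_i).\tag{2}$$
*Then $\Phi(x^t)-\Phi(q)\le n\gamma/(\eta t)$ for all $t\ge1$. In particular, the gap is at most $\varepsilon$ once $t\ge n\gamma/(\eta\varepsilon)$.*

**Theorem B (bandit).** *Suppose that:*

1. *$0\le\Phi\le\alpha$, $\|\nabla\Phi\|_\infty\le\beta$ and $\nabla^2\Phi\preceq\lambda I$ on $\mathcal K$;*
2. *$\mathcal K$ has $\ell_1$-diameter at most $2$, and its points have coordinates in $[0,1/n]$;*
3. *every point of $\mathcal K$ is within $\ell_1$-distance $d\Lambda$ of some point of $\bar{\mathcal K}$;*
4. *$\Gamma B_i(u,v)\le\|u-v\|_2^2\le2B_i(u,v)$ on each $\bar{\mathcal K}_i$;*
5. *$\|g^t-\nabla\Phi(x^t)\|_\infty\le\epsilon$ for all $t$.*

*Assume $\theta:=\sqrt{\eta\Gamma\epsilon n}\in(0,1]$, and put $\delta=6\epsilon+\theta\beta d\Lambda$. Then $\Phi(x^t)-\Phi(q)\le3\delta/\theta$ for all $t\ge\alpha/\delta$.*

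In Theorem B, $t$ counts episodes. The conditions $\Phi\ge0$ and "coordinates in $[0,1/n]$" are automatic in the game. The statement of [CL, Theorem 19] omits them, but its proof uses both, and it is false if either is dropped (see the appendix).

### Earlier proofs

**Exact gradients.** Once the learning rates are absorbed into the regularizer, Theorem A is the $O(1/t)$ rate of mirror descent under relative smoothness. See Birnbaum, Devanur and Xiao [BDX], Bauschke, Bolte and Teboulle [BBT], and Lu, Freund and Nesterov [LFN]. The simplest proof I know follows the pattern of Chen and Teboulle [CT]:

- (a) derive a one-step inequality from the three-point property of Bregman divergences;
- (b) show that $\Phi(x^t)$ is nonincreasing;
- (c) telescope (a) to bound the average of the values $\Phi(x^t)$;
- (d) use (b) to pass from the average to the last value.

Zhou, Liang and Shen [ZLS] reduce the result to the proximal point theorem of [CT], which contains these steps. Dragomir, Taylor, d'Aspremont and Bolte [DTAB] give a computer-discovered proof and show that the $1/t$ rate is optimal.

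**Approximate gradients.** Here (b) is false. The standard inexact-oracle analyses [DGN, S+] bound an averaged or best iterate, which does not give Theorem B. The only proof of Theorem B that I know is the one in [CL]. It compares each update with a point on a segment towards the minimizer and derives a perturbed contraction. It then bounds a hitting time, and finally bounds all later excursions.

### What is new

The contribution is the induction in Section 2. It keeps the one-step inequality, proved in place, and replaces (b), (c) and (d) by the addition of two inequalities. Since it does not use (b), it also covers approximate gradients, and the whole second analysis becomes unnecessary.

For Theorem A alone the saving is modest, because the classical proof is already short. The main saving is that the same few lines give Theorem B. In fact they give two stronger conclusions under its hypotheses:
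$$\Phi(x^t)-\Phi(q)\le\delta/\theta\qquad\text{for all }t\ge\min\{\alpha/\delta,\ 1/\theta\},\tag{B1}$$
$$\Phi(x^t)-\Phi(q)\le\beta d\Lambda+2\epsilon\bigl(2+\ln\lceil\theta^{-2}\rceil\bigr)\qquad\text{for all }t\ge\theta^{-2}.\tag{B2}$$
With the other parameters fixed, the $\epsilon$-dependent term has order $\epsilon\log(1/\epsilon)$ in (B2), against $\sqrt\epsilon$ in Theorem B.

**Credit for ideas.** Using an earlier iterate as the comparison point, at the price of a harmonic sum, is an idea from Shamir and Zhang's analysis of stochastic gradient descent [SZ]. They implement it with suffix averages. Zamani and Glineur [ZG] and Liu and Zhou [LZ] use weighted sequences of auxiliary points instead.

Condat and Richtárik [CR], following an observation they attribute to Grimmer and Shen, use as a potential the Euclidean Moreau envelope with parameter proportional to the remaining time. Our induction hypothesis is a Bregman counterpart of that potential. Its step needs none of the interpolation inequalities that they use to obtain exact Euclidean constants.

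No result from these papers is used below.

## 2. The induction

Let $K$ be a convex set and $\Phi,h:K\to\mathbb R$. Put
$$D(z,x)=h(z)-h(x)-\langle\nabla h(x),z-x\rangle .$$
A *run with error $\rho$* is a sequence $x^0,x^1,\dots$ in $K$ such that
$$x^{t+1}\in\arg\min_{u\in K}\ \bigl\{\langle\nabla\Phi(x^t)+\xi^t,u\rangle+D(u,x^t)\bigr\},$$
where $\langle\xi^t,u-v\rangle\le\rho$ for all $u,v\in K$. Exact mirror descent is the case $\xi^t=0$, $\rho=0$.

We need $\Phi$ and $h$ to be differentiable only at the iterates, so the entropy regularizer is allowed. The one assumption is that, for every iterate $x$ and every $z\in K$,
$$0\le\Phi(z)-\Phi(x)-\langle\nabla\Phi(x),z-x\rangle\le D(z,x).\tag{3}$$
Let $H_T=1+\frac12+\dots+\frac1T$, with $H_0=0$.

**Theorem 1.** *For every run with error $\rho$ satisfying (3), every $T\ge1$ and every $z\in K$,*
$$\Phi(x^T)\le\Phi(z)+\frac{D(z,x^0)}{T}+\rho H_T .$$

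**Proof.** We use induction on $T$, for all runs and all $z$ at once. Write $x=x^0$, $y=x^1$ and $c=\Phi(x^T)-\rho H_{T-1}$.

The last $T-1$ steps form a run starting at $y$. The induction hypothesis, at the points $z$ and $y$, gives
$$(T-1)\,c\le(T-1)\,\Phi(z)+D(z,y)\qquad\text{and}\qquad c\le\Phi(y).\tag{4}$$
For $T=1$ both hold directly, since $D(z,y)\ge0$ and $c=\Phi(y)$.

By the update rule, $y$ minimizes over $K$ the function
$$M(u)=\Phi(x)+\langle\nabla\Phi(x),u-x\rangle+D(u,x)+\langle\xi^0,u-y\rangle .$$
Since $M-h$ is affine, $M$ exceeds its tangent plane at $y$ by exactly $D(\cdot,y)$. Since $y$ is a minimizer, the slope $\langle\nabla M(y),z-y\rangle$ is nonnegative. Hence $M(z)-D(z,y)\ge M(y)$, and
$$c\ \le\ \Phi(y)\ \le\ M(y)\ \le\ M(z)-D(z,y)\ \le\ \Phi(z)+D(z,x)+\rho-D(z,y).\tag{5}$$
The second inequality is the right half of (3). The last is the left half of (3) together with the bound on $\xi^0$.

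Adding (5) to the first inequality of (4) gives $Tc\le T\Phi(z)+D(z,x)+\rho$. Divide by $T$ and use $H_T=H_{T-1}+1/T$. $\square$

## 3. Theorems A and B

Take
$$K=\bar{\mathcal K},\qquad h(x)=\sum_i\frac{R_i(x_i)}{\eta_i},\qquad\text{so that}\qquad D(z,x)=\sum_i\frac{B_i(z_i,x_i)}{\eta_i}.$$
Minimizing $\langle g^t,u\rangle+D(u,x^t)$ over the product $K$ splits into the $n$ problems (1). So the joint play is a run with $\xi^t=g^t-\nabla\Phi(x^t)$.

The left half of (3) is convexity of $\Phi$. The right half follows from (2), because $B_i\ge0$ and $\lambda\le1/\eta_i$.

**Proof of Theorem A.** Apply Theorem 1 with $\rho=0$ and $z=q$, and note that $D(q,x^0)\le n\gamma/\eta$. $\square$

**Proof of Theorem B, with (B1) and (B2).** The hypotheses translate as follows.

- Inequality (2) holds on $K$ by Taylor's theorem, since $\frac\lambda2\|z-x\|_2^2\le\lambda\sum_iB_i(z_i,x_i)$.
- The run has error $\rho=2\epsilon$, since $\langle\xi^t,u-v\rangle\le\|\xi^t\|_\infty\|u-v\|_1$.
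- For $u,v\in K$,
$$D(u,v)\le\frac{\|u-v\|_2^2}{\eta\Gamma}\le\frac{\|u-v\|_\infty\|u-v\|_1}{\eta\Gamma}\le\frac{2}{\eta\Gamma n}=\frac{2\epsilon}{\theta^2}.$$
- Some $z\in K$ has $\|z-q\|_1\le d\Lambda$, and hence $\Phi(z)\le\Phi(q)+\beta d\Lambda$.

Theorem 1, applied to the run $x^{t-k},\dots,x^t$, now gives
$$\Phi(x^t)-\Phi(q)\le\beta d\Lambda+\frac{2\epsilon}{\theta^2k}+2\epsilon H_k\qquad(1\le k\le t).\tag{6}$$

If $t\ge1/\theta$, take $k=\lceil1/\theta\rceil$. Then $H_k\le k\le2/\theta$, so the right side of (6) is at most $\beta d\Lambda+6\epsilon/\theta=\delta/\theta$. If $\alpha/\delta\le t<1/\theta$, the gap is at most $\alpha\le t\delta<\delta/\theta$. This proves (B1), and therefore Theorem B.

For (B2), take $k=\lceil\theta^{-2}\rceil$ in (6) and use $H_k\le1+\ln k$. $\square$

## 4. The harmonic term is sharp

This section is not needed for Theorems A and B. It shows that the coefficient $H_T$ in Theorem 1 cannot be lowered for any $T$: take $z=x^0$ and let $\rho\downarrow1$ below. It makes no claim that (B2) is optimal for congestion games.

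The example uses one new coordinate per step, as in the subgradient lower bounds of [HLR], and a smoothed maximum of linear functions, as in [DTAB].

**Proposition 2.** *For every $T\ge1$ and $\rho>1$ there is a run with error $\rho$, with $\Phi$ linear and $h$ smooth and convex, in which $\Phi$ increases at every step and $\Phi(x^T)=\Phi(x^0)+H_T$.*

**Proof.** Let $K$ be the standard simplex with vertices $e_0,\dots,e_T$. Put
$$f_s=-H_{T-s},\qquad\Phi(u)=\sum_sf_su_s,\qquad a_{st}=\sum_{r=s+1}^t(1+f_s-f_r),$$
with $a_{st}=0$ for $t\le s$. The identity $\sum_{j=0}^{k-1}H_j=kH_k-k$ gives $a_{sT}=0$. The summands decrease in $r$, so all $a_{st}\ge0$.

For $\sigma,N>0$ define
$$L_t(u)=\sigma u_t-\sum_sa_{st}u_s,\qquad h=\frac1N\ln\sum_{t=0}^T\exp(NL_t).$$
Then $h$ is smooth and convex, so (3) holds.

At $e_t$, the function $L_t$ equals $\sigma$ and all the others are at most $0$. So $h(e_t)\to\sigma$ and $\nabla h(e_t)\to\nabla L_t$ as $N\to\infty$. It follows that $D(e_s,e_t)\to a_{st}+\sigma$ for $s\ne t$. Taking $\sigma$ small and then $N$ large makes every $D(e_s,e_t)$ as close to $a_{st}$ as we wish.

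Let $\xi^t=-\rho e_{t+1}$, which has error $\rho$. The update from $e_t$ minimizes a convex function whose tangent plane at $e_{t+1}$ is
$$P(u)=\Phi(u)-\rho u_{t+1}+D(u,e_t)-D(u,e_{t+1}).$$
Up to an arbitrarily small error,
$$P(e_s)=\begin{cases}f_{t+1}-1,&s\le t,\\ f_{t+1}-\rho,&s=t+1,\\ f_s,&s>t+1.\end{cases}$$
Since $\rho>1$ and $f_s$ increases with $s$, the middle value is strictly smallest. So $e_{t+1}$ minimizes $P$ on $K$, and hence minimizes the convex function too.

Thus $x^t=e_t$ is a run with error $\rho$, and $\Phi(x^T)-\Phi(x^0)=f_T-f_0=H_T$. $\square$

## Appendix: the hypotheses in [CL]

**The two normalizations in Theorem B are needed.** Take $\mathcal K_1=[0,1]$ and $\mathcal K_i=\{0\}$ for $i>1$, with $\bar{\mathcal K}=\mathcal K$ and $\Lambda=0$. Run exact projected gradient descent from $x_1^0=1$, with $\Gamma=2$ and $\eta_i=\eta=1/\lambda$.

- *Without the coordinate bound.* Let $\Phi(x)=x_1$, $\alpha=1$, $\epsilon=1/100$ and $\eta=50/n$. Then $\theta=1$, and the claimed gap at $t=17$ is at most $0.18$. For large $n$ the true gap is $1-850/n$.
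- *Without nonnegativity.* Let $n=\eta=1$, $\Phi(x)=x_1-1$ and $\alpha=0$. The claimed gap at $t=0$ is at most $18\sqrt{\epsilon/2}$ for every small $\epsilon$. The true gap is $1$.

**Smoothness and gradient accuracy** are hypotheses of the main theorems, both here and in [CL]. We do not use the estimates of these parameters given there. In applications, note that the value of $\lambda$ in [CL, Proposition 2] omits the Hessian entries that couple different players. For $n$ players on two parallel links with $c_e(y)=y$, the Hessian has eigenvalue $n$.
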